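\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\scal}{\mathrm{scal}}

\title{The Antipodal Theorem and Rational Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

By a theorem of Friedman and Qin \cite{FQ}, the smooth manifold underlying a complex surface determines whether the surface is rational. The short proofs known to us \cite{OT,OT2,FM2,Br} use the Seiberg-Witten invariants. One constructs moduli spaces of monopoles, shows that they define invariants, and computes these on a K\"ahler surface by solving a vortex equation.

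We show that the invariants need be neither constructed nor computed. Our plan is:\\
-- to reduce the monopole equations, with a free real parameter $t$, to a single \emph{odd} equation for the spinor\\
-- to follow the sign of $t$ along a path of metrics, using Borsuk's antipodal theorem\\
-- to read off this sign on a K\"ahler surface from the vanishing of a cohomology group\\
-- to conclude with Castelnuovo's criterion.

The proof has no moduli spaces, no transversality or cobordism argument, no chambers, and no vortex equation. Its analytic ingredients are linear elliptic theory, the Weitzenb\"ock formula and Borsuk's theorem. Diffeomorphisms are not assumed to preserve the orientation.

\section{The monopole equations with a free parameter}

Throughout, $M$ is a closed, oriented, simply connected 4-manifold with $b_2^+=1$.

We recall the basic formulas of spin geometry \cite{Mo}. A $\mathrm{Spin}^c$-structure for a metric $g$ consists of Hermitian 2-bundles $\Sigma^\pm$ and a Clifford map $\gamma:\Lambda^1\to\mathrm{Hom}(\Sigma^+,\Sigma^-)$. Since $H^2(M,\Z)$ has no torsion, it is determined up to isomorphism by $c_1(\Sigma^+)$. The induced action $\Gamma$ of 2-forms on $\Sigma^+$ vanishes on $\Lambda^2_-$, and it identifies $i\Lambda^2_+$ with the bundle $\mathrm{Herm}_0(\Sigma^+)$ of trace-free Hermitian endomorphisms. For a spinor $\Psi$ put
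$$(\Psi\bar\Psi)_0:=\langle\,\cdot\,,\Psi\rangle\Psi-\tfrac12|\Psi|^2\id .$$
Let $A$ be a unitary connection in $\det\Sigma^+$, with Dirac operator $D$. If $a$ is an imaginary 1-form, then $A+2a$ has Dirac operator $D+\gamma(a)$, and its spinor connection $\nabla$ satisfies the Weitzenb\"ock formula
\begin{equation}\label{W}
(D+\gamma(a))^*(D+\gamma(a))=\nabla^*\nabla+\tfrac14\scal_g+\tfrac12\Gamma(F_A)+\Gamma(da).
\end{equation}

Now fix the bundles $\Sigma^\pm$, and consider a smooth path
$$(g_s,\gamma_s,A_s,\eta_s),\qquad s\in[0,1],$$
of metrics, Clifford maps, connections, and closed real 2-forms with $[\eta_s]^2>0$. Fix $p>4$, so that $W^{1,p}$ embeds compactly in $C^0$. Using $g_0$ for the norms and for $d^*$, define the real Banach spaces
$$\cE:=W^{1,p}(\Sigma^+),\quad \cF:=L^p(\Sigma^-),\quad V:=\{a\in W^{1,p}(i\Lambda^1)\mid d^*a=0\}.$$
The Dirac operators $D_s:\cE\to\cF$ form a norm-continuous path of Fredholm operators. We study the following form of the monopole equations \cite{W}, for triples $(a,t,\Psi)\in V\times\R\times\cE$:
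$$\left\{\begin{array}{rcl}D_s\Psi+\gamma_s(a)\Psi&=&0\\ \Gamma_s(da+it\eta_s)&=&(\Psi\bar\Psi)_0\ .\end{array}\right.\eqno{(SW_s)}$$
Because $t$ is an unknown, the second equation can always be solved.

\begin{lem}\label{elim}
The map $T_s:V\oplus\R\to L^p(\mathrm{Herm}_0(\Sigma^+))$ given by $T_s(a,t)=\Gamma_s(da+it\eta_s)$ is an isomorphism.
\end{lem}
\begin{proof}
If $T_s(a,t)=0$, the closed real form $\beta=-i\,da+t\eta_s$ is anti-selfdual for $g_s$. Hence $t^2[\eta_s]^2=\int\beta\wedge\beta=-\|\beta\|^2$. This gives $t=0$ and $da=0$, and then $a=0$ since $b_1=0$. By Hodge theory $T_s(V)$ has codimension $b_2^+=1$, so the injective map $T_s$ is onto.
\end{proof}

Write $(a(s,\Psi),t(s,\Psi)):=T_s^{-1}(\Psi\bar\Psi)_0$. Then $(SW_s)$ becomes
\begin{equation}\label{odd}
D_s\Psi+N(s,\Psi)=0,\qquad N(s,\Psi):=\gamma_s(a(s,\Psi))\Psi .
\end{equation}
The maps $a$ and $t$ are even in $\Psi$, and $N$ is odd. All three are continuous on $[0,1]\times C^0(\Sigma^+)$, because $T_s^{-1}$ is norm-continuous in $s$. Since $\cE\subset C^0$ is a compact embedding, the map $N:[0,1]\times\cE\to\cF$ is \emph{compact}: it is continuous and sends bounded sets to relatively compact sets.

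\begin{prop}[cf.\ \cite{KM}]\label{bound}
Every solution of $(SW_s)$ is smooth. The spinors of the solutions with $t=0$ are bounded in $\cE$, uniformly in $s$.
\end{prop}
\begin{proof}
The space $W^{k,p}$ is closed under products for $k\ge1$. If $\Psi\in W^{k,p}$, the second equation and $d^*a=0$ form an elliptic system which gives $a\in W^{k+1,p}$. The first equation then gives $\Psi\in W^{k+1,p}$. This proves smoothness.

Let $C$ bound the operator norm of $\frac14\scal_{g_s}+\frac12\Gamma_s(F_{A_s})$ on $[0,1]\times M$. If $t=0$, then (\ref{W}) shows that at a maximum of $|\Psi|$
$$0\le\tfrac12\Delta|\Psi|^2\le\mathrm{Re}\langle\nabla^*\nabla\Psi,\Psi\rangle\le C|\Psi|^2-\tfrac12|\Psi|^4 .$$
Thus $|\Psi|^2\le 2C$ everywhere. By Lemma \ref{elim}, $a$ is bounded in $W^{1,p}$, so $D_s\Psi$ is bounded in $L^p$. The elliptic estimate, which is uniform on the compact interval $[0,1]$, now bounds $\Psi$ in $\cE$.
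\end{proof}

\section{Odd equations of positive index}

Our only existence theorem is the following classical one. It holds because an odd map has odd Leray-Schauder degree.

\begin{thm}[Borsuk's antipodal theorem, {\cite[\S8]{De}}]\label{borsuk}
Let $U=-U$ be a bounded open neighbourhood of $0$ in a real Banach space $\cE$. Let $G:\bar U\to\cE$ be an odd map such that $G-\id$ is compact. If $G$ has no zero on $\partial U$, then $G(U)$ contains a neighbourhood of $0$.
\end{thm}

We apply it to all the equations $(SW_s)$ at once, by letting $s$ depend on the norm of the spinor. A solution is called \emph{nontrivial} if $\Psi\not\equiv0$.

\begin{prop}\label{sign}
Suppose that $D_0$ has positive index, and that every nontrivial solution of $(SW_0)$ has $t>0$. Then $(SW_1)$ has a nontrivial solution with $t\ge0$.
\end{prop}
\begin{proof}
We first bring (\ref{odd}) into the form ``identity plus compact'' by a standard parametrix construction (cf.\ \cite{FP}). Write $\equiv$ for equality modulo compact operators. Given $r\in[0,1]$, choose $P$ with $PD_r\equiv\id$. For $s$ near $r$ the operator $C_s=\id+(D_s-D_r)P$ is invertible, and $D_s\equiv C_sD_r$. Hence $D_s\equiv C_sC_u^{-1}D_u$ for $s,u$ near $r$. Subdividing $[0,1]$ and multiplying, we get a continuous path $B_s\in GL(\cF)$ with $D_s\equiv B_sD_0$.

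Define $Q:\cF\to\cE$ as follows. On $\mathrm{im}\,D_0$ it inverts $D_0$, with values in a closed complement of $\ker D_0$. It embeds a complement of $\mathrm{im}\,D_0$ as a proper subspace of $\ker D_0$, which is possible because the index is positive. Then $Q$ is \emph{injective but not surjective}, and $QB_s^{-1}D_s-\id$ is a norm-continuous path of compact operators.

By Proposition \ref{bound} there is $R>0$ such that all solutions with $t=0$ have $\|\Psi\|<R$. Choose a continuous function $s(\Psi)\in[0,1]$ of $\|\Psi\|$ which is $0$ for $\|\Psi\|\le R$ and $1$ for $\|\Psi\|\ge 2R$. With $s=s(\Psi)$, put
\begin{align*}
G(\Psi)&:=QB_s^{-1}\big(D_s\Psi+N(s,\Psi)\big),\\
W&:=\{\Psi\in\cE\mid \|\Psi\|<2R,\ t(s,\Psi)>0\},\\
U&:=W\cup\{\Psi\in\cE\mid\|\Psi\|<R\}.
\end{align*}
The set $U$ is open, bounded and symmetric. The map $G$ is odd, $G-\id$ is compact, and $G$ takes its values in the proper subspace $\mathrm{im}\,Q$. By Theorem \ref{borsuk}, $G$ has a zero $\Psi\in\bar U\setminus U$. Since $Q$ is injective, $\Psi$ solves (\ref{odd}) for $s=s(\Psi)$, and $\|\Psi\|\ge R$.

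If $\|\Psi\|=R$, then $s=0$, so $t>0$ and $\Psi\in W$, which is false. Hence $\|\Psi\|>R$. It follows that $\Psi\in\bar W$, so $t\ge0$, and in fact $t>0$ by the choice of $R$. As $\Psi\notin W$, we must have $\|\Psi\|=2R$, that is, $s=1$.
\end{proof}

\section{The sign of the parameter on a K\"ahler surface}

Let $X$ be a complex structure on $M$, compatible with the orientation, with a K\"ahler metric $g$ and K\"ahler form $\omega$. Then $H^1(\cO_X)=H^2(\cO_X)=0$. We can therefore identify holomorphic line bundles with classes in $H^2(M,\Z)$, and we write them additively.

A Hermitian holomorphic line bundle $L$ defines a $\mathrm{Spin}^c$-structure \cite[Ch.~7]{Mo} with
$$\Sigma^+=L\oplus\Lambda^{02}(L),\qquad\Sigma^-=\Lambda^{01}(L),\qquad c_1(\Sigma^+)=2L-K_X .$$
Let $A$ be the Chern connection in $\det\Sigma^+$, and let $J=\mathrm{diag}(1,-1)$ act on $\Sigma^+$. Then $J$ is parallel for every connection $A+2a$, and
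$$D+\gamma(a)=\sqrt2\,(\db_a+\db_a^*),\qquad \db_a:=\db+a^{01}\wedge\cdot\ .$$
In particular $D$ has complex index $\chi(L)$. Moreover $\Gamma(i\omega)=2J$, and an imaginary 2-form acts diagonally on $\Sigma^+$ if and only if it has type $(1,1)$.

\begin{prop}\label{kahler}
Let $(a,t,\Psi)$ be a smooth nontrivial solution of the monopole equations for the data $(g,\gamma,A,\omega)$.\\
1. If $H^2(X,L)=0$, then $t>0$.\\
2. If $H^0(X,L)=0$, then $t<0$.
\end{prop}
\begin{proof}
Write $\Psi=(\varphi,\alpha)$. The second equation reads
\begin{equation}\label{curv}
\Gamma(da)+2tJ=(\Psi\bar\Psi)_0 .
\end{equation}
Multiply by $J$, take the trace and integrate. The first term contributes a multiple of $\int da\wedge\omega=0$, so
\begin{equation}\label{t}
4t\,\mathrm{Vol}(X)=\|\varphi\|_{L^2}^2-\|\alpha\|_{L^2}^2 .
\end{equation}

Next we use Witten's trick \cite{W} of comparing $\Psi$ with $J\Psi$. Insert (\ref{curv}) in (\ref{W}). Every term on the right then commutes with $J$, except for $\langle\,\cdot\,,\Psi\rangle\Psi$. Evaluate the resulting quadratic form on $J\Psi$ and on $\Psi$, and subtract. Since $(D+\gamma(a))\Psi=0$, we get
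$$\|(D+\gamma(a))J\Psi\|_{L^2}^2=\int\big(|\langle J\Psi,\Psi\rangle|^2-|\Psi|^4\big)=-4\int|\varphi|^2|\alpha|^2 .$$
Both sides must vanish. Hence $\db_a\varphi=0$ and $\db_a^*\alpha=0$, and $(\Psi\bar\Psi)_0$ is diagonal.

By (\ref{curv}), $da$ has type $(1,1)$, so $\db a^{01}=0$. Since $H^1(\cO_X)=0$, we have $a^{01}=\db u$ for a function $u$, and $\db_a=e^{-u}\db e^u$. Thus $e^u\varphi$ is a holomorphic section of $L$, and $e^{-\bar u}\alpha$ is a harmonic $L$-valued $(0,2)$-form. So $\alpha=0$ in case 1 and $\varphi=0$ in case 2. Now apply (\ref{t}).
\end{proof}

\begin{thm}\label{transfer}
Let $(X_0,\omega_0)$ and $(X_1,\omega_1)$ be K\"ahler structures on $M$, compatible with the orientation, with canonical classes $K_0$, $K_1$ and with $[\omega_0]\cdot[\omega_1]>0$. Let $L_0$ be a line bundle on $X_0$ with
$$\chi(L_0)>0,\qquad H^2(X_0,L_0)=0.$$
Then $L_1:=L_0+\frac12(K_1-K_0)$ has a nonzero holomorphic section on $X_1$.
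\end{thm}
\begin{proof}
The class $L_1$ is integral, since $K_0$ and $K_1$ both reduce to $w_2(M)$. Let $g_0,g_1$ be the K\"ahler metrics, and let $(\Sigma^\pm,\gamma_0,A_0)$ be defined by $(X_0,L_0)$. Put $g_s=(1-s)g_0+sg_1$ and $\gamma_s=\gamma_0\circ b_s$, where $b_s:(\Lambda^1,g_s)\to(\Lambda^1,g_0)$ is the unique isometry which is $g_0$-symmetric and positive.

The $\mathrm{Spin}^c$-structure $(\Sigma^\pm,\gamma_1)$ has Chern class $2L_0-K_0=2L_1-K_1$. We may therefore identify it with the one defined by $(X_1,L_1)$, whose Chern connection we call $A_1$. Put
$$A_s=(1-s)A_0+sA_1,\qquad\eta_s=(1-s)\omega_0+s\omega_1 .$$
Then $[\eta_s]^2>0$, so this is a path as in Section 1.

The operator $D_0$ has real index $2\chi(L_0)>0$. By part 1 of Proposition \ref{kahler}, all nontrivial solutions of $(SW_0)$ have $t>0$. By Proposition \ref{sign}, $(SW_1)$ has a nontrivial solution with $t\geq0$. By part 2 of Proposition \ref{kahler}, $H^0(X_1,L_1)\ne0$.
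\end{proof}

\section{Surfaces diffeomorphic to rational surfaces}

We need the following classical facts about compact complex surfaces \cite{BHPV}.

(A) If $b_1=0$, then $h^1(\cO)=0$ and $b_2^+=2p_g+1$. A surface which carries a line bundle of positive square is projective.

(B) A projective surface with $h^1(\cO)=h^0(2K)=0$ is rational (Castelnuovo). A rational surface is $\PP^2$, a Hirzebruch surface, or an iterated blow up of a Hirzebruch surface. In particular it is simply connected, with $b_2^+=1$.

(C) A surface with $c_1^2>0$ and $p_g>0$ is of general type. A surface of general type has $c_1^2\le3c_2$, with equality only if it is covered by the ball \cite{Mi,Y}.

Fact (C) serves only to deal with orientation-reversing diffeomorphisms, by a familiar argument (cf.\ \cite{Ko}).

The next theorem was proved with Donaldson theory in \cite{FQ}, where the earlier work of Donaldson, Pidstrigach-Tyurin and others is described. The proof closest to ours is that of Okonek and Teleman \cite{OT,OT2}, which is written for orientation-preserving diffeomorphisms. From it we take the use of a K\"ahler class of negative canonical degree in step 2, and the idea in step 3 of adding two inequalities so that the exceptional divisor cancels.

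\begin{thm}\label{main}
Let $X$ and $Y$ be diffeomorphic compact complex surfaces. If $Y$ is rational, then so is $X$.
\end{thm}
\begin{proof}
1. \emph{Orientations.} Suppose that the given diffeomorphism reverses the orientation. Then $b_2^-(X)=1$, and (A) gives
$$c_2(X)=2p_g(X)+4,\qquad c_1^2(X)=2c_2(X)+3\,\mathrm{sign}(X)=10p_g(X)+8 .$$
If $p_g(X)>0$, then $c_1^2\ge3c_2$, which contradicts (C) because $X$ is simply connected. So $p_g(X)=0$ and $b_2=2$. Then $Y$ is a Hirzebruch surface, diffeomorphic to $S^2\times S^2$ or to $\PP^2\#\overline{\PP}{}^2$, and both manifolds have orientation-reversing self-diffeomorphisms.

In every case we may thus regard $X$ and $Y$ as complex structures on the same oriented manifold $M$. By (A), $h^1(\cO_X)=p_g(X)=0$. Hence every integral class comes from a line bundle on $X$, and $X$ is projective. Fix a K\"ahler form $\omega_X$.

\medskip
2. \emph{The rational surface.} There is a K\"ahler form $\omega_Y$ on $Y$ with
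\begin{equation}\label{neg}
K_Y\cdot[\omega_Y]<0 .
\end{equation}
This is clear for $\PP^2$. Otherwise $Y$ maps onto $\PP^1$ with general fibre $F\simeq\PP^1$, and $K_Y\cdot F=-2$. It then suffices to add to any K\"ahler form a large multiple of the pull-back of the Fubini-Study form.

Since $b_2^+=1$, we have $[\omega_X]\cdot[\omega_Y]\ne0$. Passing to the conjugate complex structure of $Y$ changes the signs of both $K_Y$ and $\omega_Y$, and it preserves (\ref{neg}) and the orientation. So we may assume $[\omega_X]\cdot[\omega_Y]>0$.

\medskip
3. \emph{The contradiction.} Suppose that $X$ is not rational. Let $\sigma:X\to X_{\min}$ be a contraction to a minimal surface, and write
$$K_X=k+E,\qquad k:=\sigma^*K_{\min}.$$
Here $E\ge0$ is a divisor contracted by $\sigma$, so $k\cdot E=0$.

By (B) there is a divisor $Z\ge0$ in $|2K_{\min}|$, hence $k\cdot[\omega_X]\ge0$. Also $k^2\ge0$. Otherwise some component $Z'$ of $Z$ would have $2K_{\min}\cdot Z'=Z\cdot Z'<0$, hence $Z'^2<0$, and would be a $(-1)$-curve. It follows that
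\begin{equation}\label{pos}
k\cdot[\omega_Y]\ge0 .
\end{equation}
Indeed, every class on the segment from $[\omega_X]$ to $[\omega_Y]$ has positive square, so its orthogonal complement is negative definite and does not contain $k$ unless $k=0$.

For both $L=0$ and $L=E$, Riemann-Roch and Serre duality on $X$ give
$$\chi(L)=1+\tfrac12L\cdot(L-K_X)=1,\qquad h^2(L)=h^0(K_X-L)\le p_g(X)=0 .$$
By Theorem \ref{transfer}, the line bundles $\frac12(K_Y-K_X)$ and $\frac12(K_Y-K_X)+E$ have nonzero sections on $Y$. So does their sum $K_Y-k$. With (\ref{pos}) we obtain
$$K_Y\cdot[\omega_Y]\ge k\cdot[\omega_Y]\ge0 ,$$
contrary to (\ref{neg}).
\end{proof}

As explained in \cite{FQ}, Theorem \ref{main} and the results of \cite{FM} imply the Van de Ven conjecture: diffeomorphic compact complex surfaces have the same Kodaira dimension.

\medskip\noindent
{\bf Remark:} The statement of Theorem \ref{transfer} also follows from the wall crossing formula and the computation of the Seiberg-Witten invariants of K\"ahler surfaces \cite{W,KM,OT3}. Proposition \ref{sign} is the small part of wall crossing that we need. The idea of avoiding transversality by applying equivariant topology to the monopole map is due to Furuta \cite{Fu} and Bauer-Furuta \cite{BF}. Wall crossing is treated in that framework in \cite{Ba,BK}, by means of finite dimensional approximation and stable cohomotopy or equivariant cohomology. What we have not found in the literature is the direct derivation of Proposition \ref{sign} from the antipodal theorem, and the resulting proof of Theorem \ref{main} in which no invariant is defined.

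\end{document}
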